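\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\tht}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\io}{\iota}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\gea}{\gtrapprox}
\newcommand{\wh}{\widehat}

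\begin{document}

\title[The critical index of multilinear Bochner-Riesz means]{The critical index for pointwise convergence of multilinear Bochner-Riesz means in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical index for the almost everywhere convergence of $k$-linear Bochner-Riesz means on $L^q(\R)\times\cdots\times L^q(\R)$, for every $k$ and every $2\le q<\infty$. It equals $\max\{0,\frac k{2q}-\frac12,\frac k2-\frac kq-1\}$. We also treat a large range of unequal exponents, products of Fourier series, and trilinear means in the plane. For products of $k$ Fourier series of continuous functions the critical index is $\max\{0,\frac{k-4}6\}$. The proofs express the means through products of Schr\"odinger waves, which on the line are estimated by means of the Furstenberg set theorem.
\end{abstract}

\maketitle

\section{Introduction}

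For $\al\ge0$ let $m^\al(\xi)=(1-|\xi|^2)_+^\al$. The Bochner-Riesz means of a function on $\R^n$ are
$$
B^\al_R(f)(x)=\int_{\R^n}m^\al(\xi/R)\wh f(\xi)e^{2\pi ix\cdot\xi}\,d\xi .
$$
Carbery, Rubio de Francia and Vega \cite{CRV} proved that they converge almost everywhere for $f\in L^q$, $2\le q<\infty$, if $\al>\max\{n(\frac12-\frac1q)-\frac12,0\}$. This index cannot be lowered.

We study the multilinear counterpart of this theorem. For $k\ge2$ and $\xi=(\xi_1,\dots,\xi_k)\in(\R^n)^k$, put
$$
B^{k,\al}_R(f_1,\dots,f_k)(x)=\int_{\R^{nk}}m^\al(\xi/R)\prod_{\io=1}^k\wh f_\io(\xi_\io)\,e^{2\pi ix\cdot(\xi_1+\cdots+\xi_k)}\,d\xi ,
$$
and $B_*^{k,\al}=\sup_{R>0}|B^{k,\al}_R|$. Throughout the paper $f_\io\in L^{p_\io}$ with $p_\io\ge2$, and $\frac1p=\sum_\io\frac1{p_\io}$. The question is for which $\al$
\begin{equation}\label{conv}
\lim_{R\to\infty}B_R^{k,\al}(f_1,\dots,f_k)=f_1\cdots f_k\quad\text{a.e.}
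\end{equation}
We say that the means \emph{diverge} if there are $f_\io\in L^{p_\io}$, with locally integrable Fourier transforms, such that $\limsup_{R\to\infty}|B_R^{k,\al}(f_1,\dots,f_k)|=\infty$ on a set of positive measure. We call $\al_0\ge0$ the \emph{critical index} if \eqref{conv} holds for all $f_\io\in L^{p_\io}$ when $\al>\al_0$, and the means diverge when $0\le\al<\al_0$.

The bilinear means were investigated in \cite{BGSY,JLV}, and their maximal function in \cite{GHH,JL,JS}. For general $k$ and $n=1$, Shuin \cite{Sh} bounded $B_*^{k,\al}$ when $\al>\frac{k-2}2$. For $n\ge2$, He, Li and Zheng \cite{HLZ} obtained \eqref{conv} under a condition which, for $p_\io\geq2$, reads
\begin{equation}\label{HLZ}
\al>\sum_{\io=1}^k\max\big\{n(\tfrac12-\tfrac1{p_\io})-\tfrac12,0\big\}+\tfrac{k-2}2 .
\end{equation}
In both results each function beyond the second costs at least one half. We find the true cost. On the line we assume that
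\begin{equation}\label{H}
\sum_{\io=1}^k\big(\tfrac3{p_\io}-1\big)_+\le1\qquad\text{or}\qquad\sum_{\io=1}^k\big(1-\tfrac3{p_\io}\big)_+\le2 .
\end{equation}
This holds if at most two of the $p_\io$ are smaller than $3$, or at most two are larger than $3$. In particular it holds for equal exponents, and for all exponents when $k\le5$.

\begin{thm}\label{Main}
Let $k\ge2$ and $p_\io\in[2,\infty)$. Assume one of the following:

(i) $n=1$ and \eqref{H} holds;

(ii) $n=2$, $k\ge3$, and $p_\io\ge3$ for all $\io$;

(iii) $n=2$, $k=3$, and $p_\io\le3$ for all $\io$.

\noindent Then the critical index is
$$
\al_n(k,p):=\max\Big\{0,\ \frac1{2p}-\frac12,\ \frac{nk}2-\frac np-1\Big\}.
$$
For $\al>\al_n(k,p)$, the operator $B_*^{k,\al}$ is bounded from $L^{p_1}\times\cdots\times L^{p_k}$ to $L^p$.
\end{thm}

The maximal inequality defines the means of general $f_\io$ by density. As an example, on $L^3(\R)\times\cdots\times L^3(\R)$ with $k\ge3$ the index is $\frac{k-3}6$, in place of $\frac{k-2}2$. Every positive order suffices for four functions in $L^4(\R)$, and for three functions in $L^3(\R^2)$.

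On the circle $\T=\R/\mathbb Z$, the integral defining $B_R^{k,\al}$ is replaced by a sum over $\mathbb Z^k$. One then obtains the spherical means of a product of $k$ Fourier series, and the answer changes.

\begin{thm}\label{Circle}
Let $k\ge2$, and let $p_\io\in[2,\infty]$ satisfy \eqref{H}. The critical index on $\T$ is
$$
\max\Big\{0,\ \frac1{2p}-\frac12,\ \frac{k-4}6\Big\}.
$$
For continuous functions it is $\max\{0,\frac{k-4}6\}$.
\end{thm}

Thus products of at most four Fourier series of continuous functions are almost everywhere summable of every positive order, and this fails for five.

We do not induct on $k$. We separate the variables by a Fourier expansion in the radial variable, in the spirit of \cite{BGSY}. This turns $B_R^{k,\al}$ into a time average of a product of $k$ Schr\"odinger waves. In the plane we then apply the restriction theorem of \cite{OAI} and the fractal estimate of Du and Zhang \cite{DZ}. On the line, $L^2$ arguments handle four of the waves. The remaining ones are controlled by the following estimate for
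$$
Eg(x,t)=\int_0^1g(\xi)e^{2\pi i(x\xi+t\xi^2)}\,d\xi .
$$

\begin{prop}\label{L3}
Let $T\ge1$, and let $\mu$ be a measure on $\R\times[-T,T]$ with $\mu(B(z,r))\le r$ for all $z$ and all $r\ge1$. Then $\|Eg\|_{L^3(\mu)}\le C_\ep T^\ep\|g\|_3$ for every $\ep>0$.
\end{prop}

Estimates of this type are tied to a question of Lee, Rogers and Seeger \cite{LRS} on the Schr\"odinger maximal function. Their connection with Furstenberg sets goes back to Wolff \cite{Wo}. The closest earlier work is that of Wu \cite{Wu}, based on the two-ends Furstenberg inequality of \cite{WW}; see also \cite{CGLW}. We deduce Proposition~\ref{L3} from the theorem of Ren and Wang \cite{RW}. The idea of treating heavy tubes separately is taken from \cite{GIOW}.

The necessary conditions do not require \eqref{H}.

\begin{thm}\label{Counter}
Let $k\ge2$, $p_\io\in[2,\infty)$ and $\al\ge0$. The means diverge

(i) on $\R^n$ and on $\T$, if $\al<\frac1{2p}-\frac12$ (on $\T$ we allow $p_\io=\infty$);

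(ii) on $\R^n$, if $\al<\frac{nk}2-\frac np-1$;

(iii) on $\T$, for continuous functions, if $\al<\frac{k-4}6$;

(iv) on $\R$ and on $\T$, if $\al<\frac12\sum_\io\max\{\frac1{p_\io},\frac14\}-\frac34$.
\end{thm}

\begin{rmk}
(i) Part (ii) shows that \eqref{HLZ} is sharp, up to the endpoint, whenever $n\ge2$ and all $p_\io\ge\frac{2n}{n-1}$. Part (i) uses the wave packet example of \cite{Tao,HLZ}.

(ii) Some condition like \eqref{H} is needed as soon as $k=6$. For the exponents $(2,2,2,18,18,18)$ we have $\al_1(6,p)=\frac13$, while part (iv) gives divergence for $\al<\frac38$.

(iii) We do not determine the index on the line when \eqref{H} fails, nor for $n\ge2$ outside the ranges mentioned above. The endpoint $\al=\al_n(k,p)$ is not considered.
\end{rmk}

Section 2 contains the geometric lemmas, and Section 3 the proof of Proposition~\ref{L3}. The positive parts of Theorems~\ref{Main} and~\ref{Circle} are proved in Section 4. Theorem~\ref{Counter}, which gives their sharpness, is proved in Section 5.

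\section{Preliminaries}

\subsection{Arcs and boxes}
We write $e(y)=e^{2\pi iy}$. By $X\lea Y$ we mean that $X\le C_\ep T^\ep Y$ for every $\ep>0$. From now on the scales $T,K,r,\ell,w,h,\de$ are powers of $2$. An \emph{$r$-square} is a dyadic square of side $r$. For a measure $\mu$ on $\R^2$, $m_\mu(r)$ is the supremum of the masses of the $r$-squares.

An \emph{arc} is a dyadic subinterval of $[0,1)$. For an arc $\tht=[a,a+h)$, a \emph{$\tht$-box} of length $\ell$ and width $w=h\ell$ is a translate of
$$
\{(x,t):\ |t|\le\ell,\ |x+2at|\le w\}.
$$
It is a box \emph{over} the arc $\tau$ if $\tht\subset\tau$. Given $T$ and $w_0\ge1$, put
$$
A_\ga(\mu,\tau;w_0)=\sup_P\ \mu(P)\,(w\ell)^{-\ga/2},
$$
where $P$ runs through the boxes over $\tau$ with $w_0\le w\le\ell\le T$. If $\tau=[a,a+h)$ and $\tht\subset\tau$, the map
$$
L_\tau(x,t)=(h(x+2at),h^2t)
$$
takes $\tht$-boxes to $h^{-1}(\tht-a)$-boxes. It multiplies widths by $h$ and lengths by $h^2$.

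For a family $\cH$ of arcs let $\|\cH\|_s=\sum_{\om\in\cH}|\om|^s$. We say that $\cH$ \emph{covers} $\tht$ if $\tht$ lies in a member of $\cH$. When a family $\cH(z)$ is attached to each $z\in\R^2$, we write
$$
\mu_\tht=\text{the restriction of $\mu$ to }\{z:\ \cH(z)\text{ does not cover }\tht\}.
$$
A family of arcs of common length $h$ is \emph{$s$-thin} if every arc $\om$ contains at most $(|\om|/h)^s$ of them. Let $s>0$. Among the families covering each member of a given finite family, one that minimizes $\|\cdot\|_s$ is called an \emph{optimal cover}. By minimality its arcs are disjoint, and those of any one length form an $s$-thin family.

\subsection{The Furstenberg set estimate}
A nonempty family of $\de$-squares, or of arcs of length $\de$, is a \emph{$(\de,s,C)$-set} if every ball of radius $r\ge\de$ meets at most a fraction $Cr^s$ of its members. Let
$$
\kappa(s,\ga)=\min\{\ga,\tfrac{s+\ga}2,1\}.
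$$

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{RW}
Let $0<s\le1$, $0<\ga\le2$ and $\ep>0$. There is $\eta_0>0$ such that the following holds for small $\de$. Let $\mathcal P$ be a $(\de,\ga,\de^{-\eta_0})$-set of $\de$-squares in $[0,2)^2$, and let $\mathcal T$ be a collection of boxes of length $1$ and width $\de$. Suppose that each square of $\mathcal P$ meets $M$ boxes of $\mathcal T$ whose arcs are distinct and form a $(\de,s,\de^{-\eta_0})$-set. Then $\#\mathcal T\ge\de^{-\kappa(s,\ga)+\ep}M$.
\end{thm}

The statement in \cite{RW} concerns dyadic tubes. After a fixed linear change of variables each of our boxes is covered by $O(1)$ parallel dyadic tubes, so only the constants are affected.

\begin{lm}\label{BL}
Let $0<s\le1$, $0<\ga\le2$ and $\ep>0$. There is $\eta>0$ such that the following holds for small $\de$. Suppose $m_\nu(r)\le r^\ga$ for $\de\le r\le1$. Then there are families $\cH(z)$ of arcs of length at least $\de$, constant on $\de$-squares, such that $\|\cH(z)\|_s\le\de^\eta$ and
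$$
\nu_\tht(P)\le\de^{\kappa(s,\ga)-\ep}
$$
for every arc $\tht$ of length $\de$ and every $\tht$-box $P$ of length $1$.
\end{lm}

\begin{proof}
A box meets $O(1)$ unit squares, so we may assume that $\nu$ lives on $[0,1)^2$. Let $\kappa=\kappa(s,\ga)$, $\la=\de^{\kappa-\ep/2}$ and $L=\log_2(1/\de)$. It suffices to obtain the bound $\la$ for the restriction of $\nu$ to some set of $\de$-squares carrying half of the mass. Indeed, after $L$ repetitions the remaining mass is at most $\de\le\la$.

Let $\eta_0<s$ be given by Theorem~\ref{RW} for $\ep/4$. Put $\eta=\eta_0/2$ and $M=\lfloor\de^{\eta-s}\rfloor$. For each $\de$-square $Q$ we build a family $\Theta(Q)$ of arcs of length $\de$, starting from the empty one. At each stage, $\cH(Q)$ consists of the maximal arcs $\om$ containing at least $(|\om|/\de)^s$ members of $\Theta(Q)$. It covers every member of $\Theta(Q)$, and $\|\cH(Q)\|_s\le\de^s\#\Theta(Q)$. Call $Q$ active if $\#\Theta(Q)<M$.

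Suppose there is a $\tht$-box $P$ of length $1$ and width $\de$ such that the active squares which meet $P$, and for which $\cH(Q)$ does not cover $\tht$, have total mass greater than $\la$. Then we select $P$, and add $\tht$ to $\Theta(Q)$ for these squares. Each step increases $\sum_Q\nu(Q)\#\Theta(Q)$ by more than $\la$, so the process stops after at most $M\|\nu\|/\la$ steps. The squares that are still active then satisfy the required bound.

It remains to exclude that the restriction $\nu'$ of $\nu$ to the inactive squares has mass greater than $\|\nu\|/2$. An arc $\om$ never receives more than $2(|\om|/\de)^s$ members of $\Theta(Q)$. Hence, for inactive $Q$, the family $\Theta(Q)$ is a $(\de,s,C\de^{-\eta})$-set with $M$ elements.

Let $\tilde\nu$ be the sum of $N=\lceil1/\|\nu'\|\rceil$ translates of $\nu'$ by independent uniform random vectors in $\de\mathbb Z^2\cap[0,1)^2$. Its mass lies in $[1,2]$, and
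$$
\mathbb E\iint(\de+|z-z'|)^{-\ga}\,d\tilde\nu(z)\,d\tilde\nu(z')\les L .
$$
Here we used the hypothesis on $\nu$ for pairs in the same translate, and $\ga\le2$ for the other pairs. Fix translates for which this bound holds. By Chebyshev's inequality, the $\de$-squares on which the inner integral is $O(L)$ carry mass at least $\frac12$. Some subfamily $\mathcal P$ of them, with comparable masses, carries mass $\gtrsim1/L$. It is a $(\de,\ga,CL^2)$-set.

Now apply Theorem~\ref{RW} to $\mathcal P$ and the translates of the selected boxes. We get $\de^{-\kappa+\ep/4}M\le NM\|\nu\|/\la\le4M/\la$, which is false for small $\de$.
\end{proof}

The next lemma treats boxes of all shapes at once. In it and in Lemma~\ref{KT}, $w_0\ge1$ is arbitrary and is omitted from the notation $A_\ga$.

\begin{lm}\label{CL}
Let $0<s\le\ga\le1$ and $\ep>0$. There is $\eta>0$ such that the following holds for large $T$. Given $\mu$, an arc $\tau$ and $h\le|\tau|$, there are families $\cH(z)$ of subarcs of $\tau$ of length at least $h$, with $\|\cH(z)\|_s\le T^{-\eta}|\tau|^s$, such that
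$$
A_\ga(\mu_\tht,\tht)\le T^\ep(h/|\tau|)^{s/2}A_\ga(\mu,\tau)\qquad(\tht\subset\tau,\ |\tht|=h).
$$
If $\tau=[0,1)$, the families are constant on $w_0$-squares.
\end{lm}

\begin{proof}
Let $h_1=h/|\tau|$ and $A=A_\ga(\mu,\tau)$. If $h_1^s\ge T^{-\ep}$, take the families empty. Otherwise fix $w_0\le w\le\ell\le T$ with $w/\ell\le h$, and put $\de=w/(|\tau|\ell)$. Then $T^{-1}\le\de\le h_1\le T^{-\ep}$. Define $s'\in[\ep,s]$ by $\de^{s'}=h_1^s$, and round it down to a multiple $s''$ of $\ep$.

Apply $L_\tau$, followed by a dilation, so that the boxes over $\tau$ of length $\ell$ and width $w$ become boxes of length $1$ and width $\de$. The image of $\mu$, divided by $A(|\tau|\ell^2)^{\ga/2}$, satisfies the hypothesis of Lemma~\ref{BL}. We use that lemma with $s''$, $\ga$ and $\ep/2$. In the original coordinates its bound is
$$
A(w\ell)^{\ga/2}\de^{s''/2-\ep/2}\le T^\ep h_1^{s/2}A(w\ell)^{\ga/2}.
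$$

In the resulting families, replace each arc shorter than $h$ by the arc of length $h$ containing it. For $\de\le y\le1$ we have $\max\{y,h_1\}^s\le y^{s''}$, so the new families satisfy $\|\cdot\|_s\le\de^{\eta'}|\tau|^s$. Since $s''$ takes finitely many values, $\eta'>0$ is uniform. Finally take the union of the families over the $O(\log^2T)$ pairs $(w,\ell)$.
\end{proof}

\begin{lm}\label{KT}
Let $0<s\le\ga\le1$ and $\ep>0$, and let $T$ be large. Given $\mu$ and an arc $\tau$, there are numbers $c(z,\tht)\in[|\tht|^s,1]$, for $z\in\R^2$ and arcs $\tht\subset\tau$ with $|\tht|\ge1/T$, such that

(i) $\sum_{\tht\in\Theta}c(z,\tht)\le T^\ep$ for every $s$-thin family $\Theta$ of such arcs;

(ii) $A_\ga(\mu|_{\{c(\cdot,\tht)\le\la\}},\tht)\le T^\ep\la^{1/2}A_\ga(\mu,\tau)$ for every $\la>0$.
\end{lm}

\begin{proof}
Fix an integer $J>2/\ep$, and let $s_i=is/J$. For $0\le i<J$ we construct $c_i(z,\tht)\in[|\tht|^s,1]$ satisfying (ii) with $T^{i\ep/J}$ in place of $T^\ep$, and such that
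\begin{equation}\label{sel}
\min_{\tht\in\Theta}c_i(z,\tht)\le(C\log T)^i\,h^{-s/J}/\#\Theta
\end{equation}
for every nonempty $s_{i+1}$-thin family $\Theta$ of arcs of length $h$. Then $c=c_{J-1}$ will do. Indeed, subfamilies of a thin family are thin, so the $j$-th largest term in (i) is at most $(C\log T)^JT^{1/J}/j$.

We start with $c_0=1$. Suppose $c_{i-1}$ is given. For each arc $\om\subset\tau$, each $h\le|\om|$ and each dyadic $\la$, apply Lemma~\ref{CL} to the arc $\om$ and the restriction of $\mu$ to $\{\la/2<c_{i-1}(\cdot,\om)\le\la\}$. We use the parameters $s_i$, $\ga$ and $\ep/(2J)$. For $z$ in this level set, call the resulting family $\cH(z;\om,h)$. For $|\tht|=h$ put
$$
c_i(z,\tht)=\min_\om\ c_{i-1}(z,\om)\,(h/|\om|)^{s_i},
$$
where the minimum is over the arcs $\tht\subset\om\subset\tau$ for which $\cH(z;\om,h)$ does not cover $\tht$. The choice $\om=\tht$ is always allowed, as $\cH(z;\tht,h)$ is empty. Property (ii) follows by summing the bound of Lemma~\ref{CL} over the $O(\log^2T)$ pairs $(\om,\la)$.

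To prove \eqref{sel}, take an optimal cover of $\Theta$ for the exponent $s_i$. For some $h'\geq h$, its arcs of length $h'$ form an $s_i$-thin family $\Theta'$ with
$$
\#\Theta\le C\log T\cdot(h'/h)^{s_{i+1}}\,\#\Theta' .
$$
Choose $\om\in\Theta'$ by \eqref{sel} for $c_{i-1}$. We have $\|\cH(z;\om,h)\|_{s_i}<|\om|^{s_i}$. Since the cover is optimal, some $\tht\in\Theta$ inside $\om$ is therefore not covered by $\cH(z;\om,h)$. For this arc $c_i(z,\tht)\le c_{i-1}(z,\om)(h/h')^{s_i}$, and \eqref{sel} follows.
\end{proof}

Our last lemma is elementary.

\begin{lm}\label{two}
Given $\mu$, $K$ and $T\ge2$, there are sets $X_\tau$, indexed by the arcs of length $1/K$, such that $\sum_\tau1_{X_\tau}\les\log^2T$ and
$$
\mu(P\setminus X_\tau)\les K^2\big(m_\mu(w)\,m_\mu(\ell)\big)^{1/2}
$$
for every box $P$ over $\tau$ with $1\le w\le\ell\le T$.
\end{lm}

\begin{proof}
Fix $w\le\ell/K$ and an $\ell$-square $Q$, and let $\la=(m_\mu(w)m_\mu(\ell))^{1/2}$. For as long as possible, choose boxes $P_1,P_2,\dots$ of this shape such that $Y_i=(Q\cap P_i)\setminus\bigcup_{j<i}P_j$ has mass greater than $\la$. There are at most $m_\mu(\ell)/\la$ of them. If $P_i$ lies over the arc $\tau_i$ of length $1/K$, put $Y_i$ into $X_\tau$ for $\tau$ equal or adjacent to $\tau_i$. Doing so for all $w,\ell,Q$ produces sets with overlap $O(\log^2T)$.

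Let $P$ be a box over $\tau$ of the given shape. If $\tau_i$ is neither equal nor adjacent to $\tau$, then $P\cap P_i$ has diameter $O(Kw)$. Hence
$$
\mu\big((P\cap Q)\setminus X_\tau\big)\le\la+CK^2m_\mu(w)\,m_\mu(\ell)/\la\les K^2\la .
$$
Since $P$ meets $O(1)$ squares $Q$, we are done.
\end{proof}

\section{A weighted extension estimate}

For an arc $\tht$, let $\cF_T(\tht)$ be the space of $F\in L^2(\R^2)$ whose Fourier transform is supported in $\{(\xi,\zeta):\xi\in\tht,\ |\zeta-\xi^2|\le1/T\}$. We write $F_\om$ for the part of $F$ with $\xi\in\om$. Put
$$
N_T(\mu,\tht)=\sup\Big\{\int|F|^2d\mu:\ F\in\cF_T(\tht),\ \|F\|_2^2=T\Big\},
$$
and $N_T(\mu)=N_T(\mu,[0,1))$. We need three standard facts.

First,
\begin{equation}\label{schur}
N_T(\mu)\les\sum_{1\le\ell\le T}\ell^{-1/2}m_\mu(\ell)\les m_\mu(T).
\end{equation}
To see this, mollify the measure $d\xi$ on the parabola at scale $1/T$ and divide by $T$. This gives a nonnegative multiplier which is $\gtrsim1$ on the Fourier support. Its kernel is $O(T^{-1}(1+|z|)^{-1/2}(1+|z|/T)^{-10})$, and \eqref{schur} follows by duality and Schur's test.

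Second, if $\tht\subset\om$ and $|\tht||\om|\le1/T$, then
\begin{equation}\label{flat}
N_T(\mu,\tht)\les(|\om|T)^{-1}\sup\{\mu(P):\ P\text{ is an $\om$-box of length }T\}.
\end{equation}
Indeed, $\wh F$ is then supported in a translate of a fixed dilate of the dual box of $P$. So $|F|^2\les|F|^2*W$ for an $L^1$-normalized, rapidly decaying weight $W$ adapted to $P$.

Third, a change of variables gives
\begin{equation}\label{scale}
N_T(\mu,\tht)=h\,N_{h^2T}\big((L_\tht)_*\mu\big),\qquad h=|\tht|\ge T^{-1/2}.
\end{equation}

Proposition~\ref{L3} will follow from the case $d=1$ of the next result. The other values of $d$ are needed in the induction.

\begin{prop}\label{W}
Let $\frac12\le d\le1$ and $\rho=\rho(d)=\frac{2d-1}{3d}$. Then
$$
N_T(\mu)\lea A_d(\mu,[0,1);1)^{1-\rho}\,m_\mu(T)^{\rho}.
$$
\end{prop}

\subsection{An extremal sequence}
Let $\be(d)$ be the infimum of the numbers $\be\ge0$ for which the inequality of Proposition~\ref{W} holds with a constant $CT^\be$. Normalize $A_d(\mu,[0,1);1)=1$. By \eqref{schur}, only measures with $1\le m_\mu(T)\le T$ matter, $\be(d)$ is finite, and $\be(\frac12)=0$. For such measures, replacing $d$ by $d'$ changes the right-hand side by a factor $T^{O(|d-d'|)}$. So $\be(d)$ is continuous.

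We argue by contradiction. Assume that $\be=\max\be(d)>0$, and fix $d>\frac12$ at which the maximum is attained. By \eqref{scale}, for every measure $\nu$, every $d'\in[\frac12,1]$ and $h=|\tht|\ge T^{-1/2}$,
\begin{equation}\label{ind}
N_T(\nu,\tht)\lea(h^2T)^\be\,h^{\frac{1-d'}2}\,A_{d'}(\nu,\tht;1/h)^{1-\rho'}\,\sup_P\nu(P)^{\rho'}.
\end{equation}
Here $\rho'=\rho(d')$, and $P$ runs through the $\tht$-boxes of length $T$. We used that $1-\frac32d'(1-\rho')=\frac{1-d'}2$.

There is a sequence $T\to\infty$, with normalized measures $\mu$, such that $N_T(\mu)\gea T^\be m_\mu(T)^\rho$ and $m_\mu(T)\ge1$. We make these measures uniform. By \eqref{schur} we may discard the unit squares of mass less than $T^{-2}$. Fix $J$, and scales $r_j\sim T^{j/J}$ with $r_0=1$ and $r_J=T$. Split $\mu$ according to the dyadic size of the mass of the $r_0$-squares. Split each piece according to the mass it gives to the $r_1$-squares, and so on. This produces $(C\log T)^{J+1}$ pieces. Since $N_T$ is subadditive, we may replace $\mu$ by one of them.

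Let $J\to\infty$ slowly and pass to a subsequence. We obtain a nondecreasing $2$-Lipschitz function $\vp$ on $[0,1]$ such that, uniformly in $b$ and $Q$,
\begin{equation}\label{unif}
\mu(Q)=T^{\vp(b)+o(1)}\quad\text{for every $T^b$-square $Q$ of positive mass.}
\end{equation}
Moreover $A_d(\mu,[0,1);1)\le1$ and
\begin{equation}\label{ext}
N_T(\mu)\gea\Lambda:=T^{\be+\rho\vp(1)},\qquad\vp(b)\le db,\qquad\vp(1)\ge\be .
\end{equation}
The last inequality comes from \eqref{schur}. We shall show that no such $\vp$ exists.

\subsection{Localization}
Let $b\in(0,1)$ and $r\sim T^b$. Suppose that $\ga\in[0,d]$ and $d'\in[\frac12,d]$ satisfy
\begin{equation}\label{hyp}
\vp(y)\le\vp(1)-\ga(1-y)\ \text{ on }[\tfrac12,1],\qquad\vp(y)\le d'y\ \text{ on }[0,b].
\end{equation}
Put $s=(1-2\rho)\ga$, so that $\ga/3\le s\le\ga$. The next lemma says that a sparse set of directions may be deleted in each $r$-square.

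\begin{lm}\label{loc}
Fix $\eta>0$. Suppose that each $r$-square $Q$ carries a family $\cH(Q)$ of arcs of length at least $\max\{r^{-1},T^{-1/2}\}$, with $\|\cH(Q)\|_s\le T^{-\eta}$. Then
$$
\Lambda\lea r^{1+\be}\,T^{(\rho'-1)\vp(b)}\max_{|\tht|=1/r}N_T(\mu_\tht,\tht).
$$
\end{lm}

\begin{proof}
If $s=0$ the families are empty. Otherwise we replace them by optimal covers, which only decreases $\mu_\tht$. All their arcs have length at most $T^{-\eta}$.

Fix a small $\ep>0$ and $K\sim T^\ep$. Take $X_\tau$ from Lemma~\ref{two}, and let $\mu^\tau$ be the restriction of $\mu$ to the complement of $X_\tau$. We have
$$
|F|^2\les\log^2T\sum_\tau|F_\tau|^2+K\sum_\tau|F_\tau|^2(1-1_{X_\tau}),
$$
and $N_T(\mu,\tau)\lea K^{-2\be}\Lambda$ by \eqref{ind}. Hence, by \eqref{ext}, there are $\tau$ and $F\in\cF_T(\tau)$ with $\|F\|_2^2=T$ and
\begin{equation}\label{big}
\int|F|^2d\mu^\tau\gea\Lambda/K .
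\end{equation}
On each $r$-square $Q$ write
$$
F=V_Q+\sum_{\om\in\cH(Q),\ \om\subset\tau}F_\om ,
$$
where $V_Q$ is the sum of the $F_\tht$ with $|\tht|=1/r$ that are not covered by $\cH(Q)$.

\emph{The covered arcs.} Fix a length $h\in[T^{-1/2},T^{-\eta}]$. By Lemma~\ref{two} and \eqref{hyp},
$$
A_d(\mu^\tau,\tau;1)\le1,\qquad A_\ga(\mu^\tau,\tau;T^{1/2})\lea K^2T^{\vp(1)-\ga}.
$$
Apply Lemma~\ref{KT} to each of these two bounds, and let $c$ be the maximum of the two resulting functions. Let $|\om|=h$ and $\la\ge h^s$, and let $\nu$ be the restriction of $\mu^\tau$ to $\{c(\cdot,\om)\le\la\}$. Then $A_d(\nu,\om;1)\les K\la^{1/2}$. Also $\nu(P)\lea K^3\la^{1/2}h^{\ga/2}T^{\vp(1)}$ for the $\om$-boxes $P$ of length $T$. So \eqref{ind} gives
$$
N_T(\nu,\om)\lea K^3h^{2\be}\,h^{(1-d+\rho\ga)/2}\la^{1/2}\Lambda\le K^3h^{2\be}\la\,\Lambda ,
$$
because $1-d+\rho\ga-s=(1-d)(1-\ga/d)\ge0$. The arcs of length $h$ in $\cH(Q)$ are $s$-thin. Hence, for $z\in Q$,
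$$
\Big(\sum_{\om\in\cH(Q),\ |\om|=h}|F_\om(z)|\Big)^2\les K\sum_{\om\subset\tau,\ |\om|=h}\frac{|F_\om(z)|^2}{c(z,\om)} .
$$
Integrate, splitting into the dyadic level sets of $c$, and sum over $h$. The covered arcs contribute $\lea K^4T^{-2\be\eta}\Lambda$ to \eqref{big}. This is negligible if $\ep$ is small.

\emph{The remaining arcs.} By Lemma~\ref{two} and \eqref{hyp}, $\mu^\tau(P)\lea K^2(w\ell)^{d'/2}$ for the boxes over $\tau$ with $1\le w\le\ell\le r$. So \eqref{ind}, at scale $r$, gives
$$
N_r(\mu^\tau,\tau)\lea K^2r^\be T^{\rho'\vp(b)} .
$$
Take a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]^2$ and with $\wh\psi$ supported in $[0,\frac1{100}]^2$. Let $\psi_Q$ be its rescaling to $Q$. Multiply the part of $V_Q$ coming from the left half of $\tau$ by $\psi_Q$, and the other part by $\overline{\psi_Q}$. Both products lie in $\cF_r(\tau)$. By almost orthogonality,
$$
\int_Q|V_Q|^2d\mu^\tau\les r^{-1}N_r(\mu^\tau,\tau)\sum_{\tht\text{ not covered by }\cH(Q)}\|\psi_QF_\tht\|_2^2 .
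$$
If $\mu(Q)>0$, then with $W(z')=r^{-2}(1+|z'|/r)^{-3}$,
$$
\|\psi_QF_\tht\|_2^2\les\frac{r^2}{\mu(Q)}\int_{\R^2}\int_Q|F_\tht(z+z')|^2\,d\mu(z)\,W(z')\,dz' .
$$
We sum over $Q$, using \eqref{unif} and the translation invariance of $\cF_T(\tht)$, and then over $\tht$. In view of \eqref{big}, this proves the lemma up to a factor $K^3$. Since $\ep$ is arbitrarily small, we are done.
\end{proof}

\begin{lm}\label{top}
Assume \eqref{hyp} with $b>\frac12$. Let $\si\in[0,2]$ and $\varepsilon\ge0$ satisfy
$$
\vp(y)\le\vp(b)+\si(y-b)+\varepsilon\quad\text{on }[b,1],
$$
and suppose that $s$ and $\si$ are both positive or both zero. Then
$$
\be(1-b)+\rho\vp(1)\le\rho'\vp(b)+\big(\si-\kappa(s,\si)\big)(1-b)+\varepsilon .
$$
\end{lm}

\begin{proof}
Let $\de=r/T$. Dilate $\mu$ by $1/T$ and divide it by $T^{\vp(b)+\varepsilon+o(1)}\de^{-\si}$. The result satisfies the hypothesis of Lemma~\ref{BL}, with $\si$ in place of $\ga$. For each $\ep>0$ we obtain families $\cH(Q)$ as in Lemma~\ref{loc}, such that
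$$
\mu_\om(P)\le T^{\vp(b)+\varepsilon+\ep}\,\de^{\kappa(s,\si)-\si}
$$
for $|\om|=\de$ and all $\om$-boxes $P$ of length $T$. If $s=\si=0$, this holds with empty families. For $\tht\subset\om$ of length $1/r$ we have $\mu_\tht=\mu_\om$, and $N_T(\mu_\tht,\tht)\les r^{-1}\sup_P\mu_\om(P)$ by \eqref{flat}. Now apply Lemma~\ref{loc} and let $\ep\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{W}}
Let $\Delta(b)=db-\vp(b)\ge0$. The first two steps show that $\Delta$ is positive in $(0,1)$. The third uses this to lower $d$ inside the $r$-squares.

\emph{Step 1: large scales.} We claim that
$$
\ga_0:=\inf_{1/2<b<1}\frac{\vp(1)-\vp(b)}{1-b}>d .
$$
If not, choose $b\in(\frac12,1)$ with $\vp(1)-\vp(b)=\ga_0(1-b)+\varepsilon$ and $0\le\varepsilon<\be(1-b)$. Lemma~\ref{top} applies with $\ga=\si=\ga_0$ and $d'=d$. Here $\si-\kappa(s,\si)=\rho\ga_0$, so it gives $\be(1-b)+\rho\varepsilon\le\varepsilon$, a contradiction.

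It follows that $\Delta(b)\ge(\ga_0-d)(1-b)$ on $[\frac12,1]$. From now on we take $\ga=d$ in \eqref{hyp}, so that
$$
s=\tfrac{2-d}3=1-d+\rho d .
$$

\emph{Step 2: small scales.} Let $0<b<\frac12$, $h=1/r$ and $\ep>0$. Apply Lemma~\ref{CL} to $\mu$, with $\tau=[0,1)$ and $w_0=r$. Apply also Lemma~\ref{BL}, with $\de=h$, to $\mu$ dilated by $1/T$ and divided by $T^{\vp(1)+o(1)}$. This is allowed by Step 1, since $hT\ge T^{1/2}$. The union of the two families is constant on $r$-squares and is admissible in Lemma~\ref{loc}. For $|\tht|=h$ and the $\tht$-boxes $P$ of length $T$, it gives
$$
A_d(\mu_\tht,\tht;1/h)\le T^\ep h^{s/2},\qquad\mu_\tht(P)\le T^{\vp(1)+\ep}h^{(s+d)/2}.
$$
By \eqref{ind}, $N_T(\mu_\tht,\tht)\lea T^\ep h^{2\be+s}\Lambda$. Lemma~\ref{loc}, with $d'=d$, now yields
$$
0\le(1-s-\be)b-(1-\rho)\vp(b)=(1-\rho)\Delta(b)-\be b .
$$
Together with Step 1 this shows that, for some $c>0$,
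\begin{equation}\label{tent}
\Delta(b)\ge c\min\{b,1-b\}\quad\text{on }[0,1].
\end{equation}

\emph{Step 3: lowering $d$.} Suppose first that $\Delta(1)>0$. By \eqref{tent} there is $d'\in[\frac12,d)$ with $\vp(y)\le d'y$ on $[0,1]$. Apply Lemma~\ref{top} with $\si=2$ and $\varepsilon=0$, and let $b\to1$. We get $\rho\vp(1)\le\rho'\vp(1)$. This is impossible, as $\rho'<\rho$ and $\vp(1)>0$.

Hence $\vp(1)=d$, and $v=\liminf_{b\to1}\Delta(b)/(1-b)$ lies in $[c,2-d]$. Fix $0<\ep<v$, and $b_0<1$ such that $\Delta(y)\ge(v-\ep)(1-y)$ on $[b_0,1]$. There are $b$ arbitrarily close to $1$ with $\Delta(b)\le(v+\ep)(1-b)$. For these we put
$$
d'=d-(v-\ep)(1-b),\qquad\si=d+v,\qquad\varepsilon=2\ep(1-b).
$$
If $b$ is close enough to $1$, then $d'\ge\frac12$ and $\Delta(y)\ge(d-d')y$ on $[0,b]$. This follows from \eqref{tent} for $y\le b_0$, and from the choice of $b_0$ for $y\ge b_0$. On $[b,1]$ we have $\Delta(b)-\Delta(y)\le v(y-b)+\varepsilon$. So Lemma~\ref{top} applies.

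Since $\frac12\le\si\le2$ and $s\ge\frac{2-\si}3$, we have $\si-\kappa(s,\si)\le\frac{2\si-1}3$. Also $\rho\vp(1)=\frac{2d-1}3$ and $\rho'\vp(b)\le\frac{2d'-1}3\,b$. After dividing by $1-b$, the conclusion of the lemma becomes
$$
\be\le\tfrac23\big(v-(v-\ep)b\big)+2\ep .
$$
Letting $b\to1$ and then $\ep\to0$, we find $\be\le0$. This contradiction proves Proposition~\ref{W}.\qed

\begin{proof}[Proof of Proposition~\ref{L3}]
If $\nu$ lives in $|t|\le T$ and $g$ is supported in an arc $\tau$, then
\begin{equation}\label{EN}
\int|Eg|^2d\nu\les N_T(\nu,\tau)\|g\|_2^2 .
\end{equation}
One sees this by multiplying $Eg$ by a suitable band-limited function of $t/T$. Let $D(T)$ be the best constant in Proposition~\ref{L3}. By \eqref{schur} and $\|Eg\|_\infty\le\|g\|_2$, it grows at most polynomially.

Let $K\sim T^\ep$, let $X_\tau$ be given by Lemma~\ref{two}, and let $\mu^\tau$ be the restriction of $\mu$ to the complement of $X_\tau$. Then $A_1(\mu^\tau,\tau;1)\les K^2$. Suppose that $g$ is supported in $\tau$ and $\|g\|_2=1$. Let $m_\la=\mu^\tau\{|Eg|>\la\}$. We apply \eqref{EN}, \eqref{scale} and Proposition~\ref{W} with $d=1$ to the restriction of $\mu^\tau$ to this level set. The result is
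$$
\la^2m_\la\lea K^2\min\{m_\la,T\}^{1/3},\quad\text{so}\quad m_\la\lea K^3\min\{\la^{-3},T\la^{-2}\}.
$$
As $|Eg|\le1$, we conclude that $\|Eg\|_{L^3(\mu^\tau)}\lea K$.

For general $g$ let $g_\tau=g1_\tau$. Then
$$
|Eg|\le\sum_\tau|Eg_\tau|(1-1_{X_\tau})+C\log^2T\Big(\sum_\tau|Eg_\tau|^3\Big)^{1/3}.
$$
The measure $(L_\tau)_*\mu$ gives mass $O(K^2r)$ to balls of radius $r\ge1$. Moreover $|Eg_\tau|=K^{-1}|E\tilde g\circ L_\tau|$ with $\|\tilde g\|_3^3=K\|g_\tau\|_3^3$. The powers of $K$ cancel, and $\|Eg_\tau\|_{L^3(\mu)}\les D(T/K^2)\|g_\tau\|_3$. Therefore
$$
D(T)\lea K^2+D(T/K^2).
$$
The growth exponent $\be_0$ of $D$ thus satisfies $\be_0\le\max\{2\ep,(1-2\ep)\be_0\}$ for every small $\ep$. Hence $\be_0\le0$.
\end{proof}

\section{Multilinear Bochner-Riesz means}

\subsection{Reduction to Schr\"odinger waves}
Let $M$ be the Hardy-Littlewood maximal operator. Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $l\in\mathbb Z$ let $U_{t,l}$ be the operator on $\R^n$ with multiplier $\chi(2^{-l}|\xi|)e(4^{-l}t|\xi|^2)$, and let $U_t=U_{t,0}$. For $T\ge2$ let $I_T=\{t:T\le|t|\le2T\}$, and define
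\begin{align*}
\cM_T(f_1,\dots,f_k)&=\sup_l\ \frac1T\int_{I_T}\prod_{\io=1}^k|U_{t,l}f_\io|\,dt,\\
\cS_T^qf&=\sup_l\ T^{-1/q}\|U_{t,l}f\|_{L^q_t(I_T)},\\
\cQ_T(f,g)&=\sup_l\ T^{-1/2}\|U_{t,l}f\cdot U_{t,l}g\|_{L^2_t(I_T)} .
\end{align*}

Let $2^{l-1}<R\le2^l$. The Fourier transform $a_R$ of the function $y\mapsto\chi(y)(1-4^lR^{-2}y)_+^\al$ is $O((1+|t|)^{-1-\al})$, uniformly in $R$. By Fourier inversion at $y=4^{-l}|\xi|^2$,
$$
B_R^{k,\al}(f_1,\dots,f_k)=\int_\R a_R(t)\prod_{\io=1}^kU_{t,l}f_\io\,dt .
$$
Consequently
\begin{equation}\label{dom}
B_*^{k,\al}(f_1,\dots,f_k)\les\prod_{\io=1}^kMf_\io+\sum_{T\ge2}T^{-\al}\cM_T(f_1,\dots,f_k).
\end{equation}

We pass from $U_t$ to the extension operator by the usual pseudo-conformal change of variables; compare \cite{LRS}. Here $E$ denotes the extension operator of the paraboloid over $[0,1]^n$. Let $Q\subset\R^n$ be a cube of side $T$, and write $40Q=y_0+[0,40T]^n$. Put
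$$
f_Q(\xi)=U_0(f1_{20Q})(y_0+40T\xi),\qquad\Phi(x,t)=\Big(\frac{20T(x-y_0)}t,-\frac{400T^2}t\Big).
$$
Then $\|f_Q\|_q\les T^{-n/q}\|f\|_{L^q(20Q)}$. The map $\Phi$ is uniformly bi-Lipschitz on each half of $Q\times I_T$, with values in $B(0,CT)$. We have
\begin{equation}\label{pc}
|U_tf(x)|\les T^{n/2}|Ef_Q(\Phi(x,t))|+T^{-5}Mf(x),\qquad(x,t)\in Q\times I_T .
\end{equation}
Indeed, the kernel of $U_t$ decays rapidly for $|y|\ge9T$, so we may replace $f$ by $f1_{20Q}$. Next, $U_t$ is $U_0$ followed by convolution with $c|t|^{-n/2}e(-|y|^2/4t)$, and $U_0(f1_{20Q})$ is negligible outside $40Q$. Expanding the square in the phase gives \eqref{pc}.

\begin{prop}\label{blocks}
(i) Let $n=1$. Then
\begin{gather*}
\|\cS_T^\infty\|_{2\to2}\lea T^{1/4},\qquad\|\cS_T^\infty\|_{3\to3}\lea T^{1/6},\qquad\|\cS_T^\infty\|_{\infty\to\infty}\les T^{1/2},\\
\|\cS_T^2\|_{2\to2}+\|\cS_T^2\|_{\infty\to\infty}\lea1,\qquad\|\cQ_T(f,g)\|_2\lea\|f\|_2\|g\|_\infty .
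\end{gather*}

(ii) Let $n=2$. For $3\le q\le\infty$ we have $\|\cS_T^3\|_{q\to q}\lea T^{\frac23-\frac2q}$ and $\|\cS_T^\infty\|_{q\to q}\lea T^{1-\frac2q}$. For $2\le q\le3$ we have $\|\cS_T^3\|_{q\to q}\lea T^{\frac1{2q}-\frac16}$.
\end{prop}

\begin{proof}
We first prove the estimates for $l=0$. By \eqref{pc} we may work on a single cube $Q$, and $\|U_tf\|_\infty\les T^{n/2}\|f\|_\infty$.

(i) For a measurable function $t(x)\in I_T$, let $\mu$ be the image of Lebesgue measure on $Q$ under $x\mapsto\Phi(x,t(x))$. Then $\mu(B(z,r))\les r$. We have $\|Ef_Q\|_{L^2(\mu)}\les T^{1/4}\|f_Q\|_2$ by \eqref{schur} and \eqref{EN}, and $\|Ef_Q\|_{L^3(\mu)}\lea\|f_Q\|_3$ by Proposition~\ref{L3}. This gives the bounds for $\cS_T^\infty$. The $L^2$ bound for $\cS^2_T$ is Plancherel's theorem.

For the other two bounds we use
\begin{equation}\label{kato}
\int_{|t|\le CT}\Big|\int G(y)e(ty^2)\,dy\Big|^2dt\les\int\frac{|G(y)|^2}{|y|+T^{-1/2}}\,dy .
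\end{equation}
This follows from the Cauchy-Schwarz inequality on $|y|\le T^{-1/2}$, and from Plancherel's theorem in the variable $y^2$ elsewhere. With $t'=-400T^2/t$ and $\xi_x=(x-y_0)/(40T)$,
\begin{equation}\label{ray}
|Ef_Q(\Phi(x,t))|=\Big|\int_{[0,1]^n}f_Q(\xi)\,e(t'|\xi-\xi_x|^2)\,d\xi\Big| .
\end{equation}
So \eqref{kato} gives the $L^\infty$ bound for $\cS_T^2$. In the product $Ef_Q\,Eg_Q$, take the sum and the difference of the two frequencies as new variables. Plancherel's theorem in $x$, followed by \eqref{kato}, gives
$$
\iint_{|t|\le CT}|Ef_Q\,Eg_Q|^2\les\int_0^1\!\!\int_0^1\frac{|f_Q(\xi)g_Q(\xi')|^2}{|\xi-\xi'|+T^{-1/2}}\,d\xi\,d\xi'\les\log T\,\|f_Q\|_2^2\|g_Q\|_\infty^2 .
$$
This is the bound for $\cQ_T$.

(ii) By interpolation it suffices to consider $q=2,3,\infty$. By \cite{OAI}, $E$ maps $L^q([0,1]^2)$ to $L^q(\R^3)$ for every $q>3$. Interpolation with the trivial local $L^1$ bound gives $\|Ef_Q\|_{L^3(B(0,CT))}\lea\|f_Q\|_3$. Hence $\|U_tf\|_{L^3(\R^2\times I_T)}\lea T^{1/3}\|f\|_3$. The same holds for $\partial_tU_tf$, and Sobolev's inequality in $t$ completes the case $q=3$.

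For $q=\infty$, use polar coordinates and Plancherel's theorem in \eqref{ray}. This gives $\|U_tf(x)\|_{L^2(I_T)}\les T\|f\|_\infty$. The same bound holds in $L^\infty(I_T)$, and so in $L^3(I_T)$.

For $q=2$ let $u=U_t(f1_{20Q})$, with $\|f1_{20Q}\|_2=1$. Suppose that $X\subset Q\times I_T$ is a union of lattice unit cubes, with at most $j$ cubes in each vertical column. Then a ball of radius $r\geq1$ contains $O(jr^2)$ of them, and \cite[Corollary 1.7]{DZ} gives $\|u\|_{L^2(X)}\lea j^{1/3}T^{1/3}$. The same is true for the derivatives of $u$. Let $u_{\nu,j}$ be the $j$-th largest of the suprema of $|u|$ over the cubes of the column $\nu$. By Sobolev's inequality, $j\sum_\nu u_{\nu,j}^2\lea j^{2/3}T^{2/3}$. Therefore
$$
\|u\|^2_{L^2_x(Q;L^6_t(I_T))}\les\sum_{j\text{ dyadic}}j^{1/3}\sum_\nu u_{\nu,j}^2\lea T^{2/3}.
$$
H\"older's inequality between $L^2_t$ and $L^6_t$ now gives the bound $T^{1/12}$ for $\cS^3_T$.

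It remains to take the supremum over $l$. By dilation the bounds above hold for each $l$, and for the $L^\infty$ bounds nothing more is needed. Let $P_l$ have the multiplier $\chi(2^{-l-1}|\xi|)-\chi(2^{1-l}T|\xi|)$. Then $|U_{t,l}(f-P_lf)|\les Mf$ for $t\in I_T$. By interpolation between $q=2$ and $q=\infty$, we also have $(\sum_l\|P_lf\|_q^q)^{1/q}\lea\|f\|_q$ for $q\ge2$. So we replace $f$ by $P_lf$, and the supremum over $l$ by an $\ell^q$ sum. In $\cQ_T$ we do this for $f$ only; the error is $O(Mf\cdot\cS_T^2g)$.
\end{proof}

\subsection{The maximal estimate}

\begin{prop}\label{MT}
Under the assumptions of Theorem~\ref{Main},
$$
\|\cM_T(f_1,\dots,f_k)\|_p\lea T^{\al_n(k,p)}\prod_{\io=1}^k\|f_\io\|_{p_\io}.
$$
\end{prop}

\begin{proof}
For $n=2$ we use $\cM_T\le\prod_{\io\le3}\cS_T^3f_\io\prod_{\io>3}\cS_T^\infty f_\io$. Proposition~\ref{blocks}(ii) gives the exponent $k-1-\frac2p$ if all $p_\io\ge3$. It gives $\frac1{2p}-\frac12$ if $k=3$ and all $p_\io\le3$.

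Let $n=1$ and $a_\io=1/p_\io$. Call $(a_1,\dots,a_k;b)$ admissible if the estimate holds with $T^b$. The operator $\cM_T$ can be linearized by choosing $l=l(x)$ and a unimodular function of $(x,t)$. So the admissible set is convex, by the multilinear Riesz-Thorin theorem. That theorem allows $p<1$; see \cite[Section 7.2]{Gr}.

Suppose first that all $a_\io\in\{0,\frac13,\frac12\}$. Let $Y$ be the number of entries equal to $\frac12$, and $Z$ the number of zeros. By the Cauchy-Schwarz inequality in $t$, $\cM_T$ is at most a product of two factors of the form $\cS_T^2f_\io$ or $\cQ_T(f_\io,f_{\io'})$, times $\cS_T^\infty$ of each remaining function. We apply Proposition~\ref{blocks}(i) in three cases.

(a) $Y\ge2$ and $Z\le2$. Place an $L^2$ function in each of the two factors, and pair the $L^\infty$ functions with them. Each remaining function costs $T^{a_\io/2}$. So $b=\frac1{2p}-\frac12$ is admissible.

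(b) $Y\le2$ and $Z\ge2$. Place an $L^\infty$ function in each of the two factors, and pair the $L^2$ functions with them. Each remaining function costs $T^{1/2-a_\io}$. So $b=\frac{k-2}2-\frac1p$ is admissible.

(c) $Y\le2$, $Z\le2$ and $Y+Z=k$. All the functions fit into the two factors. So $b=0$ is admissible.

In general we write
$$
a_\io=\tfrac13+\tfrac16y_\io-\tfrac13z_\io,\qquad y_\io,z_\io\ge0,\quad y_\io+z_\io\le1,
$$
and put $Y=\sum y_\io$ and $Z=\sum z_\io$. Each of (a), (b), (c) defines a polytope in the variables $(y,z)$; in (c) we have $y_\io+z_\io=1$ for all $\io$. The constraint matrix is the incidence matrix of a bipartite graph, so the vertices are integral. They are among the cases just treated. Since $b$ is affine in each case, it suffices to find one representation of $a$ that satisfies (a), (b) or (c).

Consider the segment of representations from $(y_\io,z_\io)=(2(3a_\io-1)_+,(1-3a_\io)_+)$ to $(y_\io,z_\io)=(2a_\io,1-2a_\io)$. At its initial point, \eqref{H} says that $Y\le2$ or $Z\le2$. If the other quantity is at least $2$, then (a) or (b) holds. Otherwise we move along the segment until $Y$ or $Z$ reaches $2$, and again (a) or (b) holds. If this never happens, (c) holds at the final point.
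\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $\al>\al_n(k,p)$, the maximal estimate follows from \eqref{dom} and Proposition~\ref{MT} by summing a geometric series. Convergence holds everywhere for Schwartz functions. So \eqref{conv} follows by density and multilinearity. The index is sharp by Theorem~\ref{Counter}(i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Circle}]
Proposition~\ref{MT} holds on $\T$ as well. To see this, let the $f_\io$ be trigonometric polynomials and restrict $l$ to a finite set. Then $U_{t,l}(f_\io1_{[-N,N]})-U_{t,l}f_\io\to0$ uniformly for $|x|\le N/2$ and $t\in I_T$. Apply the proposition to the functions $f_\io1_{[-N,N]}$, divide by $N^{1/p}$, and let $N\to\infty$. Since \eqref{dom} also holds for trigonometric polynomials, we obtain \eqref{conv} on $\T$ when $\al>\al_1(k,p)$ and all $p_\io$ are finite.

On $\T$ we may decrease the exponents. Moving those that exceed $3$ towards $3$ preserves \eqref{H}. An arbitrarily small change of $1/p$ makes them all finite. If $\frac1p\ge\frac{k-1}3$, then $\al_1(k,p)=\max\{0,\frac1{2p}-\frac12\}$. Otherwise we decrease them until $\frac1p=\frac{k-1}3$, where $\al_1(k,p)=\max\{0,\frac{k-4}6\}$. The index is sharp by Theorem~\ref{Counter}(i) and (iii).
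\end{proof}

\section{Counterexamples}

In this section we prove Theorem~\ref{Counter}. We begin with a form of Banach's principle. Let $\Omega$ be the unit ball of $\R^n$, or $\T$.

\begin{lm}\label{banach}
Let $c>0$. Suppose that for every $N$ there are $f_\io$ with $\|f_\io\|_{p_\io}\le1$, whose Fourier transforms are integrable and vanish on $B(0,N)$, such that
$$
|\{x\in\Omega:\ B_*^{k,\al}(f_1,\dots,f_k)(x)>N\}|\ge c .
$$
Then the means diverge. On $\T$ the same holds with $C(\T)$ in place of $L^\infty$.
\end{lm}

\begin{proof}
Let $X_\io$ be the Fr\'echet space of the $f\in L^{p_\io}$ with $\wh f\in L^1_{\rm loc}$. On $\T$ we take $L^{p_\io}$ or $C(\T)$. For $R\le R_0$ we have $|B_R^{k,\al}|\le\prod\|\wh f_\io\|_{L^1(B(0,R_0))}$. So, if the means do not diverge, $B_*^{k,\al}$ is finite a.e. for every element of $\prod X_\io$. The sets on which $|\{x\in\Omega:B_*^{k,\al}>j\}|\le2^{-k-1}c$ are closed, and they cover $\prod X_\io$ as $j$ runs through $\mathbb N$. By Baire's theorem one of them has an interior point $(g_\io)$.

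By multilinearity, $B_R^{k,\al}(f_1,\dots,f_k)$ is a signed sum of the $2^k$ means whose entries are $g_\io$ or $g_\io+f_\io$. Hence $|\{x\in\Omega:B_*^{k,\al}>2^kj\}|\le c/2$ on a neighborhood of the origin. For large $N$ this neighborhood contains a fixed multiple of the functions in the statement. This is a contradiction.
\end{proof}

For $\wh f_\io$ a compactly supported finite measure, let $u_\io(x,t)=\int e(x\cdot\xi+t|\xi|^2)\,d\wh f_\io(\xi)$.

\begin{lm}\label{test}
Let $J\subset[T/4,4T]$ be an interval with $|J|\ge1$. Suppose that $H_\io\in\mathbb C$, $\la_\io\in[-C_0,C_0]$, and
$$
|u_\io(x,t)-H_\io e(\la_\io t)|\le\frac{|H_\io|}{10k}\qquad(t\in J,\ 1\le\io\le k).
$$
Then $B_*^{k,\al}(f_1,\dots,f_k)(x)\gtrsim_{C_0}T^{-1-\al}|J|\prod_\io|H_\io|$.
\end{lm}

\begin{proof}
Let $\psi\ge0$ be a standard bump function rescaled to $J$, and let $\la=\sum\la_\io$. Put $W(y)=\int t^{1+\al}\psi(t)e(t(y-\la))\,dt$. Integration by parts gives $\int|y|^\al|W(y)|\,dy\les_{C_0}T^{1+\al}$. From the Fourier transform of $y_+^\al$,
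$$
\int(y-|\xi|^2)_+^\al W(y)\,dy=c_\al\int\psi(t)e(t(|\xi|^2-\la))\,dt,\qquad c_\al\ne0 .
$$
Therefore
$$
\int_0^\infty y^\al B^{k,\al}_{\sqrt y}(f_1,\dots,f_k)(x)\,W(y)\,dy=c_\al\int\psi(t)e(-\la t)\prod_\io u_\io(x,t)\,dt .
$$
The right-hand side has modulus $\gtrsim|J|\prod|H_\io|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Counter}]
Let $T$ be a large power of $4$, and let $\ep=\ep(n,k)$ be small. Fix $0\le\phi\in C_c^\infty(-\ep,\ep)$ with $\int\phi=1$.

In (i), (iii) and (iv) we bound $B_*^{k,\al}$ from below on a set of measure $\sim T^n$ in $B(0,4T)$, for functions with spectrum in $|\xi|\ge\frac12$. We then dilate by $100T$ and apply Lemma~\ref{banach}. The relevant norm is thus $\|f\|_q^*=T^{-n/q}\|f\|_q$. For $\T$ we first periodize with period $100T$. This has a negligible effect on the norms and on the waves, because in each example $u(x,t)=O(|x|^{-10})$ for $|x|\ge40T$ and $0\le t\le4T$.

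\smallskip
{\bf (i) A wave packet.} Let $\wh f(\xi)=T^{n-1/2}\phi(T^{1/2}(\xi_1-1))\prod_{i\ge2}\phi(T\xi_i)$. Then $\|f\|_q^*\sim T^{-1/(2q)}$. For $0\le t\le4T$ and $x=(x_1,x')$,
\begin{equation}\label{knapp}
u(x,t)=e(x_1+t)(1+O(\ep))\quad\text{if }|x_1+2t|\le2T^{1/2},\ |x'|\le T .
\end{equation}
Take all $f_\io=f$. Lemma~\ref{test} gives $B_*^{k,\al}\gtrsim T^{-1/2-\al}$ for $-2T\le x_1\le-T$ and $|x'|\le T$. After normalizing the $f_\io$, this becomes $T^{\frac1{2p}-\frac12-\al}$.

\smallskip
{\bf (ii) Focusing from infinity.} Fix $N$, and let
$$
\wh f(\xi)=N^n\phi(N(\xi_1-2N))\prod_{i\ge2}\phi(N\xi_i)\ e(-T|\xi|^2).
$$
By Plancherel's theorem and the dispersive estimate, $\|f\|_q\les_NT^{n/q-n/2}$. For $|x|\le1$ and $|t-T|\le1$ we have $u(x,t)=e(2Nx_1+4N^2(t-T))(1+O(\ep))$. So $B_*^{k,\al}\gtrsim_NT^{-1-\al}$ on $\Omega$. After normalization this becomes $T^{\frac{nk}2-\frac np-1-\al}$. We let $T\to\infty$ with $N$ fixed, and apply Lemma~\ref{banach} without dilating.

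\smallskip
{\bf (iii) A caustic.} Let $\phi_1\in C_c^\infty(\frac12,3)$ equal $1$ on $[\frac34,\frac52]$, and put $\wh f(\xi)=T^{1/2}\phi_1(\xi)e(-T\xi^3/3)$. By van der Corput's lemma, $\|f\|_\infty\les1$. For $-4T\le x\le-T$ let $J=\{t:|t-\sqrt{-xT}|\le\ep T^{1/3}\}$. Substituting $\xi=t/T+y$, we find for $t\in J$ that
$$
u(x,t)=e\Big(\frac{xt}T+\frac{2t^3}{3T^2}\Big)\Big(T^{1/6}A\big(T^{-1/3}(x+t^2/T)\big)+O(T^{-1/2})\Big).
$$
Here $A(v)=\int e(vy-y^3/3)\,dy$ is a rescaled Airy function, and $A(0)>0$. On $J$ the argument of $A$ is $O(\ep)$. The phase has first derivative $O(1)$ and second derivative $O(1/T)$ in $t$. So Lemma~\ref{test} applies, and $B_*^{k,\al}(f,\dots,f)(x)\gtrsim T^{\frac k6-\frac23-\al}$.

\smallskip
{\bf (iv) Short packets crossing a long one.} For $t_j=jT^{1/2}\in[T/2,T]$, $j\in\mathbb Z$, let
$$
\wh g_j(\xi)=T^{1/4}\phi(T^{1/4}(\xi-2))\,e(2t_j\xi-t_j\xi^2).
$$
The corresponding wave is
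$$
e(2x+4t)\int\phi(y)\,e\big(T^{-1/4}(x+4t-2t_j)y+T^{-1/2}(t-t_j)y^2\big)\,dy .
$$
At $t=0$ this gives $|g_j(x)|\les T^{-1/4}(1+T^{-3/4}|x-2t_j|)^{-10}$. By Khintchine's inequality, for each finite $q\ge2$ there are signs such that $g=\sum\pm g_j$ satisfies $\|g\|_q^*\les T^{-1/8}$.

For $-2T\le x\le-T$ choose $j$ with $|x+2t_j|\le T^{1/2}$, and let $J=\{t:|x+4t-2t_j|\le T^{1/4}\}$. On $J$ the $j$-th wave equals $e(2x+4t)(1+O(\ep))$. The other waves are negligible there, by integration by parts. Moreover \eqref{knapp} holds on $J$. Take $f_\io=g$, with $q=p_\io$, if $p_\io>4$, and let $f_\io$ be the packet of part (i) otherwise. Lemma~\ref{test} gives $B_*^{k,\al}(x)\gtrsim T^{-3/4-\al}$. Normalizing $f_\io$ gains the factor $T^{\max\{1/(2p_\io),1/8\}}$, and (iv) follows.
\end{proof}

\end{document}
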